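\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Sn}{{\bf S}^n}
\newcommand{\R}{{\bf R}}
\newcommand{\Rn}{{\bf R}^{n+1}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calN}{{\cal N}}
\newcommand{\Gam}{\Gamma(\mu,\lambda)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xN}{\langle x,N\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Convex bodies with given Gauss image measure and optimal mass transport between arbitrary measures on $\Sn$}
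\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gauss image problem is Aleksandrov's problem of prescribed integral Gauss curvature with the Lebesgue measure on the sphere of normals replaced by another measure. We give necessary and sufficient conditions for its solvability for an arbitrary pair of Borel measures on $\Sn$. Oliker's functional has a minimizer exactly when the two measures can be coupled so that $\xN\geq\delta$ for some $\delta>0$. A minimizing body can then be found with ratio of radii at most $\exp(C_n\delta^{-(n+1)/2})$, and the exponent $(n+1)/2$ is optimal. Some minimizer solves the Gauss image problem if and only if the associated problem of Monge has a sharp maximizer. We also answer a question of Semenov and Bertrand: solutions are unique up to dilation on the connected components of the supports if $n\leq 2$, and this fails for every $n\geq 3$.
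\end{abstract}

\section{Introduction}\label{intro}

A.D. Aleksandrov \cite{Al} described the measures which occur as the integral Gauss curvature of a closed convex hypersurface. Oliker \cite{Ol} obtained this hypersurface by minimizing a functional which is dual to a problem of mass transport on the sphere. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ} then asked for conditions of existence, and for the extent of uniqueness, when normals are counted with a general measure in place of the Lebesgue measure. This is the Gauss image problem.

The present paper has three goals. The first is to solve Oliker's variational problem for arbitrary measures, with an a priori estimate of the optimal order. The second is to determine all pairs of measures for which the Gauss image problem is solvable. The third is to decide in which dimensions connectedness of a support forces uniqueness.

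We begin with notation. Let $n\geq1$ and let $\calK$ be the set of compact convex subsets of $\Rn$ with the origin in their interior. For $K\in\calK$ let $\rho_K$ and $h_K$ be its radial and support functions on $\Sn$, and put
\[
r_K=\min\rho_K=\min h_K,\qquad R_K=\max\rho_K=\max h_K .
\]
The compact set
\[
G_K=\{(x,N)\in\Sn\times\Sn~|~h_K(N)=\rho_K(x)\xN\}
\]
is the graph of the generalized Gauss map $\alpha_K$. Thus $\alpha_K(\omega)$ is the set of $N$ such that $(x,N)\in G_K$ for some $x\in\omega$. If $\omega$ is a Borel set, then $\alpha_K(\omega)$ is analytic, and so it is measurable for every finite Borel measure. Throughout, $\mu$ and $\lambda$ are Borel probability measures on $\Sn$. The Gauss image problem asks for $K\in\calK$ such that
\begin{equation}\label{GIP}
\lambda(\alpha_K(\omega))=\mu(\omega)\quad\mbox{for every Borel set }\omega\subset\Sn .
\end{equation}
Aleksandrov's problem is the case when $\lambda$ is the normalized Lebesgue measure $\sigma$.

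For a closed set $\omega\subset \Sn$ and $0<\delta\leq1$ let $\omega^\delta$ be the set of $N\in\Sn$ such that $\xN\geq\delta$ for some $x\in\omega$. Since $\xN\geq r_K/R_K$ on $G_K$, equation (\ref{GIP}) implies, with $\delta=r_K/R_K$, the condition
\begin{equation}\tag{$H_\delta$}
\mu(\omega)\leq\lambda(\omega^\delta)\quad\mbox{for every closed set }\omega\subset\Sn .
\end{equation}
The most general existence theorem so far is due to Bertrand \cite{Be2}.

\begin{theorem}[Bertrand]\label{bertrand}
Suppose that $\lambda$ is absolutely continuous and that $\mu$ is not concentrated on a closed hemisphere. Then (\ref{GIP}) has a solution if and only if, for some $\delta>0$, the inequality in $(H_\delta)$ holds for all closed sets $\omega$ contained in a closed hemisphere.
\end{theorem}

For absolutely continuous $\lambda$, existence had been proved earlier under a stronger condition (Remark \ref{classical}) in \cite{Be1} and \cite{BLYZZ}. It had also been proved for finitely supported $\mu$ by Semenov \cite{Se1}, who bounded $R_K/r_K$ in terms of $\delta$ and the positions of the atoms. When $\lambda$ is singular, $(H_\delta)$ is no longer sufficient. For finitely supported measures, the atoms of $\lambda$ having equal weights, Semenov \cite{Se2} showed that solvability is equivalent to uniqueness of an optimal assignment with finite value.

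Following \cite{Ol}, put $c(x,N)=\log\xN$ if $\xN>0$, and $c(x,N)=-\infty$ otherwise. We minimize
\[
\calQ[h,\rho]=\int_{\Sn}\log h\,d\lambda-\int_{\Sn}\log\rho\,d\mu
\]
over the set $\calA$ of pairs of positive continuous functions on $\Sn$ with $\log h(N)-\log\rho(x)\geq c(x,N)$ for all $x,N$. Theorem \ref{general} states that, with no assumption on $\mu$ or $\lambda$, the minimum is attained if and only if $(H_\delta)$ holds for some $\delta>0$. It is then attained at $(h_K,\rho_K)$ for a body $K$ with
\begin{equation}\label{bound}
\log\frac{R_K}{r_K}\leq C_n\,\delta^{-\frac{n+1}{2}} .
\end{equation}
Here and below $C_n$ denotes positive constants depending only on $n$. The order of (\ref{bound}) cannot be improved, even for measures with smooth positive densities (Theorem \ref{sharp}).

The minimization of $\calQ$ is dual to the maximization of
\[
\calC[\gamma]=\int_{\Sn\times\Sn} c\,d\gamma
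\]
over the set $\Gam$ of measures on $\Sn\times\Sn$ with marginals $\mu$ and $\lambda$. In Theorem \ref{monge} we prove that {\em equation (\ref{GIP}) is solvable if and only if $(H_\delta)$ holds for some $\delta>0$ and $\calC$ has a sharp maximizer.} Roughly speaking, this means that the maximizer is induced by a map, and that $\calC$ drops at a linear rate when mass is moved away from that map. The solution can again be chosen to satisfy (\ref{bound}). Sharpness is automatic when $\lambda$ vanishes on sets of finite $(n-1)$-dimensional Hausdorff measure. For finitely supported measures it reduces to Semenov's condition. In general it cannot be replaced by uniqueness of the maximizer (Remark \ref{cube}).

Concerning uniqueness, Semenov \cite{Se3} proved that for two solutions $K$ and $L$ the ratio $h_K/h_L$ is constant along rectifiable paths in $\spt\lambda$. He and Bertrand \cite{Be2} asked whether it is constant on the connected components of $\spt\lambda$. Semenov pointed to Whitney's example \cite{Wh} as a possible obstruction, and Bertrand suggested that the dimension might matter. We show that the answer is positive for $n\leq2$ (Theorem \ref{low}). It is negative for $n\geq3$, even if $\mu=\lambda$ has a $C^\infty$ density (Theorem \ref{high}).

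The problem in \cite{BLYZZ} is posed for submeasures as well, and we do not treat that version. Also, (\ref{bound}) is optimal when both measures may vary. We make no such claim for the fixed measure $\lambda=\sigma$, for which a priori estimates are found in \cite{Tr}.

The paper is organized as follows. In section \ref{var} we relate (\ref{GIP}) to the functional $\calQ$. In section \ref{pol} we prove (\ref{bound}) for polytopes. In section \ref{gen} we pass to general measures and show that the estimate is optimal. Section \ref{opt} contains the criterion for solvability, and section \ref{uniq} deals with uniqueness.

\section{A variational formulation of the Gauss image problem}\label{var}

We use two standard results. The first is the duality theorem of Kantorovich for upper semicontinuous costs (\cite{Vi}, Theorem 1.3). It gives
\begin{equation}\label{duality}
\max_{\Gam}\calC=\inf_{\calA}\calQ\in[-\infty,0].
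\end{equation}
The second is a theorem of Strassen (\cite{St}, Theorem 11). A closed set $G\subset\Sn\times\Sn$ contains the support of some $\gamma\in\Gam$ if and only if
\[
\mu(\omega)\leq\lambda\{N~|~(x,N)\in G\mbox{ for some }x\in\omega\}
\]
for all closed $\omega$. In particular, $(H_\delta)$ holds if and only if some $\gamma\in\Gam$ is supported in $\{\xN\geq\delta\}$. Note also that the two projections of the support of any $\gamma\in\Gam$ are $\spt\mu$ and $\spt\lambda$.

For $(h,\rho)\in\calA$ the {\em gap}
\[
g(x,N)=\log h(N)-\log\rho(x)-c(x,N)
\]
is a continuous function with values in $[0,+\infty]$, and
\begin{equation}\label{gap}
\calQ[h,\rho]-\calC[\gamma]=\int g\,d\gamma\qquad\mbox{for all }\gamma\in\Gam .
\end{equation}
The gap of $(h_K,\rho_K)$ is denoted by $g_K$. Its zero set is $G_K$.

\begin{definition}
A body $K\in\calK$ is a {\em weak solution} if $\spt\gamma\subset G_K$ for some $\gamma\in\Gam$. Equivalently, $\mu(\omega)\leq\lambda(\alpha_K(\omega))$ for all closed $\omega$.
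\end{definition}

\begin{proposition}\label{weak}
{\em (i)} A body $K$ is a weak solution if and only if $(h_K,\rho_K)$ minimizes $\calQ$. In that case $\gamma\in\Gam$ maximizes $\calC$ if and only if $\spt\gamma\subset G_K$.

{\em (ii)} If $\calQ$ attains its minimum on $\calA$, then a weak solution exists.

{\em (iii)} Suppose that $\mu_k\to\mu$ and $\lambda_k\to\lambda$ weakly, and that each pair $\mu_k,\lambda_k$ has a weak solution with ratio of radii at most $\Lambda$. Then so does the pair $\mu,\lambda$.
\end{proposition}

\begin{proof}
Part (i) follows from (\ref{duality}) and (\ref{gap}). If $(h,\rho)$ is a minimizer, then the body $K=\conv\{\rho(x)x~|~x\in\Sn\}$ satisfies $h_K\leq h$ and $\rho_K\geq\rho$. This proves (ii).

In (iii), scale the weak solutions $K_k$ so that $r_{K_k}=1$, and let $\gamma_k$ be corresponding measures supported in $G_{K_k}$. Along a subsequence $K_k\to K\in\calK$ and $\gamma_k\to\gamma\in\Gam$. The nonnegative functions $h_{K_k}(N)-\rho_{K_k}(x)\xN$ converge uniformly and have zero integral against $\gamma_k$. Hence $\spt\gamma\subset G_K$.
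\end{proof}

Let $\Sigma_K$ be the Borel set of those $N$ for which $(x,N)\in G_K$ for more than one $x$. For $N\notin\Sigma_K$ denote the unique such $x$ by $T_K(N)$. The map $T_K$ is continuous on $\Sn\setminus\Sigma_K$, because $G_K$ is compact.

\begin{proposition}\label{exact}
A body $K$ satisfies (\ref{GIP}) if and only if it is a weak solution and $\lambda(\Sigma_K)=0$.
\end{proposition}

\begin{proof}
If (\ref{GIP}) holds, then additivity of $\mu$ gives $\lambda(\alpha_K(\omega)\cap\alpha_K(\omega'))=0$ for disjoint closed caps $\omega,\omega'$. Countably many such intersections cover $\Sigma_K$, so $\lambda(\Sigma_K)=0$.

Now assume that $\lambda(\Sigma_K)=0$. Then $\alpha_K(\omega)$ and $T_K^{-1}(\omega)$ differ by a $\lambda$-null set, so (\ref{GIP}) says that $T_K$ pushes $\lambda$ forward to $\mu$. The only measure on $G_K$ with second marginal $\lambda$ is the image of $\lambda$ under $N\mapsto(T_K(N),N)$. Thus (\ref{GIP}) holds exactly when $K$ is a weak solution.
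\end{proof}

The next two remarks compare $(H_\delta)$ with conditions used earlier. We write $\omega^*=\{N~|~\xN\leq0~\forall x\in\omega\}$, and $[x]$ denotes the unit mass at $x$.

\begin{remark}\label{classical}
The condition in \cite{Al,Ol,Be1,BLYZZ} is that $\mu(\omega)+\lambda(\omega^*)<1$ for all closed spherically convex $\omega\neq\Sn$. It implies $(H_\delta)$ for some $\delta$ (compare \cite{Be1}). Indeed, suppose that $\omega_k$ violates $(H_{1/k})$ for each $k$, and let $\omega$ be a Hausdorff limit of a subsequence. Then $\omega^*\neq\emptyset$, since otherwise $\omega_k^{1/k}=\Sn$ for large $k$. Along the subsequence,
\[
\mu(\omega)\geq\limsup\mu(\omega_k)\geq\liminf\lambda(\omega_k^{1/k})\geq1-\lambda(\omega^*).
\]
So the convex set $\omega^{**}$ violates the condition.
\end{remark}

\begin{remark}
In the weak Aleksandrov relation of \cite{Se1} the number $\delta$ may depend on $\omega$. This is not enough for existence, even for absolutely continuous $\lambda$. Put $e(\theta)=e_1\cos\theta+e_2\sin\theta$, $\theta_k=2^{-k}$ and $x_k=e(\theta_k)$ for $k\geq1$. Let $\lambda_k$ be the uniform probability measure on the cap of radius $\theta_k/6$ centered at $e(\pi/2+\theta_k/3)$. Choose $w_1,\dots,w_p$ in the open hemisphere $\la x,e_1\ra<0$ so that no closed hemisphere contains $x_1,w_1,\dots,w_p$. Let $\lambda_j'$ be uniform on a small cap around $w_j$. Set
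\[
\mu=\sum_k2^{-k-1}[x_k]+\frac1{2p}\sum_j[w_j],\qquad
\lambda=\sum_k2^{-k-1}\lambda_k+\frac1{2p}\sum_j\lambda_j' .
\]
If $l$ is the least index with $x_l\in\omega$, then $\spt\lambda_k$ lies within distance $\pi/2-\theta_l/2$ of $x_l$ for all $k\geq l$. Hence every closed $\omega$ satisfies $\mu(\omega)\leq\lambda(\omega^\delta)$ for some $\delta=\delta(\omega)>0$. But $\la x_k,N\ra\leq\sin\theta_k$ on $\spt\lambda$, so $(H_\delta)$ fails for every $\delta$.
\end{remark}

\section{A variational solution for polytopes}\label{pol}

The exponent in (\ref{bound}) comes from the following property of all convex bodies. Its proof counts convexly separated points, a notion studied in \cite{AMST}.

\begin{lemma}\label{count}
Let $K\in\calK$ and $0<s\leq1$. Let $\calN(s)$ be the set of integers $k$ for which there is $(x,N)\in G_K$ with $\xN\geq s$ and $2^k\leq\rho_K(x)<2^{k+1}$. Then $\calN(s)$ has at most $C_ns^{-(n+1)/2}$ elements.
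\end{lemma}

\begin{proof}
For each $k\in\calN(s)$ choose such a pair $(x_k,N_k)$ and put $p_k=\rho_K(x_k)x_k$. Fix an integer $q=q(n)$ with $2^{q-2}\geq\sqrt{n+1}$. Sort the indices $k$ by their residue modulo $q$, and by the position and sign of a coordinate of $p_k$ of largest absolute value. There are at most $2(n+1)q$ classes, so it suffices to consider one of them. After a change of coordinates,
\[
p_k=\tau_k(z_k,1),\qquad z_k\in[-1,1]^n,\qquad |p_k|/\sqrt{n+1}\leq\tau_k\leq|p_k| .
\]
By the choice of $q$, we have $\tau_j\geq2\tau_k$ whenever $j>k$.

The affine function $\ell_k(z)=\la(z,1),N_k\ra$ is $1$-Lipschitz, and
\[
\ell_k(z_k)=\frac{h_K(N_k)}{\tau_k}\geq\la x_k,N_k\ra\geq s,\qquad
\ell_k(z_j)\leq\frac{h_K(N_k)}{\tau_j}\leq\frac{\ell_k(z_k)}2\quad(j>k).
\]
Hence $z_k$ is at distance at least $s/2$ from $\conv\{z_j~|~j>k\}$.

Let $B$ be the unit ball of $\R^n$. The sets $W_k=\conv\{z_j~|~j\geq k\}+B$ decrease with $k$ and lie in $[-2,2]^n$. If $k'$ follows $k$ in the class, then $W_k\setminus W_{k'}$ contains an open cap of height $s/2$ of the ball $z_k+B$. Such a cap has volume at least $s^{(n+1)/2}/C_n$, and the lemma follows.
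\end{proof}

The polytope in the next theorem is defined by chains, as in Rockafellar's construction of a potential \cite{Ro}. For costs with infinite values this construction was developed in \cite{ASW,Be1,Be2}. The point here is the estimate, which does not depend on the number or the position of the atoms.

\begin{theorem}\label{polytope}
Let $y_1,\dots,y_m$ and $N_1,\dots,N_m$ be points of $\Sn$, not necessarily distinct, with $\la y_i,N_i\ra\geq\delta>0$ for all $i$. Then there are a polytope $P\in\calK$ satisfying (\ref{bound}) and a rearrangement $x_1,\dots,x_m$ of $y_1,\dots,y_m$ such that $(x_i,N_i)\in G_P$ for all $i$.
\end{theorem}

\begin{proof}
Among the rearrangements $x_i=y_{\pi(i)}$ with all $\la x_i,N_i\ra>0$ choose one which maximizes $\prod_i\la x_i,N_i\ra$. Put
\[
a_{ji}=\frac{\max\{\la x_j,N_i\ra,0\}}{\la x_i,N_i\ra}.
\]
By maximality, $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}\leq1$ for distinct $i_1,\dots,i_k$. Define
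\[
\rho_i=\max\ \frac{a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{k-1}i_k}}{\la x_{i_0},N_{i_0}\ra},\qquad h_i=\rho_i\la x_i,N_i\ra ,
\]
where the maximum is over all chains of indices $i_0,\dots,i_k=i$ with $k\geq0$. It exists, because deleting a cycle from a chain does not decrease the product. The chain with $k=0$ shows that $h_i\geq1$. Extending a chain by one step shows that $h_i\geq\rho_j\la x_j,N_i\ra$ for all $i,j$. Therefore the polytope
\[
P=\conv\{\pm e_1,\dots,\pm e_{n+1},\ \rho_1x_1,\dots,\rho_mx_m\}
\]
has $h_P(N_i)=h_i$, $\rho_P(x_i)=\rho_i$ and $(x_i,N_i)\in G_P$. Moreover, $r_P\geq(n+1)^{-1/2}$ and $R_P=\max_i\rho_i$.

Every initial segment of a maximizing chain is again maximizing. Consequently, along such a chain,
\begin{equation}\label{tight}
h_{i_0}=1,\qquad (x_{i_{l-1}},N_{i_l})\in G_P\quad(l=1,\dots,k).
\end{equation}

We claim that for every $t$ with $1/\delta\leq t<R_P$ there is $(x,N)\in G_P$ such that
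\begin{equation}\label{cross}
\rho_P(x)\leq t<h_P(N)/\delta .
\end{equation}
Let $I=\{i~|~\rho_i>t\}$ and $J=\{i~|~h_i>\delta t\}$. Since $\la x_i,N_{\pi(i)}\ra\geq\delta$, we have $h_{\pi(i)}\geq\delta\rho_i$. Hence $\pi(I)\subset J$. If there is $i\in J\setminus I$, then $(x_i,N_i)$ satisfies (\ref{cross}). Otherwise $J\subset I$, and counting elements gives $I=J$. In this case take a maximizing chain for an index $i$ with $\rho_i=R_P$. It ends in $I$. It starts outside $J=I$, because $h_{i_0}=1\leq\delta t$. So $i_{l-1}\notin I$ and $i_l\in J$ for some $l$. By (\ref{tight}) the pair $(x_{i_{l-1}},N_{i_l})$ belongs to $G_P$, and it satisfies (\ref{cross}). The claim is proved.

For a pair as in (\ref{cross}) we have $\xN=h_P(N)/\rho_P(x)>\delta$. Choose integers $j\geq0$ and $k$ with
\[
2^j\delta<\xN\leq2^{j+1}\delta,\qquad 2^k\leq\rho_P(x)<2^{k+1}.
\]
Then $k\in\calN(2^j\delta)$, and (\ref{cross}) gives $k\leq\log_2t<k+j+2$. So the intervals $[k,k+j+2)$, with $j\geq0$, $2^j\delta<1$ and $k\in\calN(2^j\delta)$, cover $[\log_2(1/\delta),\log_2R_P)$. By Lemma \ref{count},
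\[
\log_2R_P\leq\log_2\frac1\delta+C_n\sum_{j\geq0}(j+2)(2^j\delta)^{-\frac{n+1}2}\leq C_n\,\delta^{-\frac{n+1}2}.\qedhere
\]
\end{proof}

\section{The general case}\label{gen}

\begin{theorem}\label{general}
For arbitrary Borel probability measures $\mu$ and $\lambda$ on $\Sn$ the following statements are equivalent:

{\em (i)} $\calQ$ attains its minimum on $\calA$;

{\em (ii)} there is a weak solution;

{\em (iii)} $(H_\delta)$ holds for some $\delta>0$.

\noindent If $(H_\delta)$ holds, then there is a weak solution satisfying (\ref{bound}).
\end{theorem}

\begin{proof}
Statements (i) and (ii) are equivalent by Proposition \ref{weak}, and (ii) implies (iii) with $\delta=r_K/R_K$. Assume $(H_\delta)$ and take $\gamma\in\Gam$ supported in $\{\xN\geq\delta\}$. It is a weak limit of measures $m^{-1}\sum_{i=1}^m[(y_i,N_i)]$ with $(y_i,N_i)\in\spt\gamma$. By Theorem \ref{polytope}, the marginals of each of these measures have a weak solution satisfying (\ref{bound}). It remains to apply Proposition \ref{weak}(iii).
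\end{proof}

We can now identify the measures $\lambda$ for which $(H_\delta)$ is the only obstruction. For the quadratic cost, the corresponding class of measures was found by Gigli \cite{Gi}.

\begin{corollary}\label{regular}
Equation (\ref{GIP}) is solvable for every $\mu$ satisfying $(H_\delta)$ with some $\delta>0$ if and only if $\lambda(\Sigma_K)=0$ for all $K\in\calK$. This is the case if $\lambda$ vanishes on sets of finite $(n-1)$-dimensional Hausdorff measure.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{general} and Proposition \ref{exact}. Conversely, suppose that $\lambda(\Sigma_K)>0$. Let $T_1(N)$ and $T_2(N)$ be the directions of the lexicographically first and last points of the face of $K$ with normal $N$. Let $\gamma$ be the average of the images of $\lambda$ under the Borel maps $N\mapsto(T_i(N),N)$, and let $\mu$ be its first marginal. Then $K$ is a weak solution, so $(H_\delta)$ holds for some $\delta$. By Proposition \ref{weak}(i), every weak solution $L$ has $\spt\gamma\subset G_L$. Hence $\lambda(\Sigma_L)\geq\lambda(\Sigma_K)>0$, and (\ref{GIP}) has no solution.

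Finally, $\Sigma_K$ is the radial projection of the set of singular boundary points of the polar body of $K$. That set has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure (\cite{Sch}, section 2.2).
\end{proof}

For polytopes with vertices in generic directions much less is needed.

\begin{corollary}
Suppose that $\lambda$ has no atoms. Then almost every $(x_1,\dots,x_m)\in(\Sn)^m$ has the following property. If $\mu$ is concentrated on $\{x_1,\dots,x_m\}$ and $(H_\delta)$ holds for some $\delta>0$, then a polytope solves (\ref{GIP}).
\end{corollary}

\begin{proof}
Consider the linear subspaces $W$ which are minimal with the property $\lambda(W\cap\Sn)>0$. Two of them intersect in a null set, so there are countably many, and each has dimension at least $2$. For almost every $(x_1,\dots,x_m)$ the projections of $x_i$ and $x_j$, $i\neq j$, to every such $W$ are linearly independent. Then all hyperplanes $(ax_i-bx_j)^\perp$ with $a,b>0$ are $\lambda$-null.

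Let $K$ be a weak solution. Let $P\in\calK$ be the convex hull of the points $\rho_K(x_i)x_i$ and of a small cube centered at the origin and interior to $K$. Then $P$ is a weak solution, and $\Sigma_P\cap\spt\lambda$ lies in finitely many of these hyperplanes. Proposition \ref{exact} applies.
\end{proof}

\begin{theorem}\label{sharp}
For every sufficiently small $\delta>0$ there are $\mu$ and $\lambda$ with positive $C^\infty$ densities which satisfy $(H_\delta)$ and for which every weak solution $K$ has
\[
\log\frac{R_K}{r_K}\geq\frac1{C_n}\,\delta^{-\frac{n+1}2}.
\]
\end{theorem}

\begin{proof}
Let $M\geq2$ be an integer, $a=1/M$ and $m=M^{n+1}$. Order the grid $\{0,a,\dots,(M-1)a\}^{n-1}$, which is one point if $n=1$, so that consecutive points are at distance $a$. Run through it $M^2$ times, alternately forwards and backwards. This gives points $u_1,\dots,u_m$. Let $k_i\in\{0,\dots,M^2-1\}$ be the number of the run to which $u_i$ belongs. For $i<m$, either $k_{i+1}=k_i$ and $|u_{i+1}-u_i|=a$, or $k_{i+1}=k_i+1$ and $u_{i+1}=u_i$.

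Put $v_i=u_i+\frac34(u_{i+1}-u_i)$ for $i<m$, and $v_m=u_m$. Define vectors in $\Rn$ by
\[
X_i=\big(u_i,\ |u_i|^2-k_ia^2,\ 1\big),\qquad Y_i=\big(2v_i,\ -1,\ (1-k_i)a^2-|v_i|^2\big).
\]
Their lengths lie between $1$ and $C_n$, and
\[
\la X_j,Y_i\ra=(1+k_j-k_i)a^2-|u_j-v_i|^2 .
\]
If $j<i$, then either $k_j<k_i$, or $k_j=k_i$ and $|u_j-v_i|\geq a$. For $i<m$ the pair $(\la X_i,Y_i\ra,\la X_{i+1},Y_i\ra)$ equals $(\frac7{16}a^2,\frac{15}{16}a^2)$ within a run and $(a^2,2a^2)$ at the end of a run. Also $\la X_m,Y_m\ra=a^2$. Thus
\begin{equation}\label{triang}
\la X_j,Y_i\ra\leq0\ \ (j<i),\qquad\la X_i,Y_i\ra\geq\tfrac7{16}a^2,\qquad\la X_{i+1},Y_i\ra\geq2\la X_i,Y_i\ra .
\end{equation}

Let $x_i=X_i/|X_i|$ and $N_i=Y_i/|Y_i|$. By (\ref{triang}) the $x_i$ are distinct, and so are the $N_i$. Put $\mu_0=m^{-1}\sum[x_i]$ and $\lambda_0=m^{-1}\sum[N_i]$. A coupling of these measures supported in $\{\xN>0\}$ is given by a triangular matrix with equal row and column sums, and such a matrix is diagonal. So every weak solution $K$ for $\mu_0,\lambda_0$ has $(x_i,N_i)\in G_K$ for all $i$. Write $\rho_K(x_i)x_i=\tau_iX_i$. Then $\tau_{i+1}\la X_{i+1},Y_i\ra\leq\tau_i\la X_i,Y_i\ra$, and hence $\tau_{i+1}\leq\tau_i/2$. It follows that
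\[
R_K/r_K\geq\Lambda:=2^{m-1}/\max_i|X_i| .
\]

We have $\la x_i,N_i\ra\geq b/M^2$ with $b=b(n)>0$. Given a small $\delta$, let $M$ be the integer part of $(b/2\delta)^{1/2}$. Then $\la x_i,N_i\ra\geq2\delta$ and $\log(\Lambda/2)\geq\delta^{-(n+1)/2}/C_n$.

Finally, replace each unit mass by a smooth probability density supported within distance $\ep$ of it, multiply the resulting measures by $1-\ep$, and add $\ep\sigma$ to both. For small $\ep$ the new measures $\mu_\ep,\lambda_\ep$ satisfy $(H_\delta)$. By Proposition \ref{weak}(iii), for small $\ep$ they have no weak solution with ratio of radii at most $\Lambda/2$.
\end{proof}

\section{The Gauss image problem and the problem of Monge}\label{opt}

If a Borel map $T:\Sn\to\Sn$ pushes $\lambda$ forward to $\mu$, let $\gamma_T\in\Gam$ be the image of $\lambda$ under $N\mapsto(T(N),N)$. The problem of Monge is to maximize $\calC[\gamma_T]$.

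\begin{definition}
Such a map $T$ is a {\em sharp maximizer} if for every $\ep>0$ there are a Borel set $E\subset\Sn$ with $\lambda(E)\geq1-\ep$ and a number $\kappa>0$ such that
\begin{equation}\label{sharpmax}
\calC[\gamma]+\kappa\,\gamma(Z)\leq\calC[\gamma_T]\qquad\mbox{for all }\gamma\in\Gam,
\end{equation}
where $Z=\{(x,N)~|~N\in E,~|x-T(N)|\geq\ep\}$.
\end{definition}

\begin{theorem}\label{monge}
Let $\mu$ and $\lambda$ be arbitrary Borel probability measures on $\Sn$. Equation (\ref{GIP}) has a solution if and only if $(H_\delta)$ holds for some $\delta>0$ and there is a sharp maximizer $T$. In that case $\gamma_T$ is the only maximizer of $\calC$, every solution $K$ has $T_K=T$ $\lambda$-almost everywhere, and some solution satisfies (\ref{bound}).
\end{theorem}

The proof combines the cyclic perturbation of Gangbo and McCann \cite{GM} with the description of potentials by chains (see \cite{Ro,Fo}). It ends with the averaging that is used to prove strict complementarity in linear programming.

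\begin{proof}
Let $K$ solve (\ref{GIP}). Then $(H_\delta)$ holds for some $\delta$, and $\lambda(\Sigma_K)=0$. Put $T=T_K$, extended by a constant on $\Sigma_K$. By Proposition \ref{weak}(i), $\gamma_T$ is the only maximizer of $\calC$. Given $\ep$, choose a compact set $E\subset\Sn\setminus\Sigma_K$ with $\lambda(E)\geq1-\ep$. Then $Z$ is compact and disjoint from $G_K$, so $g_K\geq\kappa$ on $Z$ for some $\kappa>0$. Now (\ref{gap}) gives (\ref{sharpmax}).

Conversely, assume $(H_\delta)$ and let $T$ be a sharp maximizer. Let $K_0$ be a weak solution satisfying (\ref{bound}), with support function $h_0$, radial function $\rho_0$ and gap $g_0$. Put $S=\spt\gamma_T$, and let $G$ be the intersection of the sets $G_K$ over all weak solutions $K$. Since $\gamma_T$ maximizes $\calC$, we have $S\subset G$.

\medskip
{\em Step 1.} Fix $\ep>0$, and take $E$ and $\kappa$ as in (\ref{sharpmax}). Let $\gamma_E$ be the restriction of $\gamma_T$ to $\Sn\times E$. For $\lambda$-almost every $N_0\in E$ the point $p_0=(T(N_0),N_0)$ lies in $\spt\gamma_E$. We show that for such $N_0$
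\begin{equation}\label{exclude}
y\in\spt\mu,\quad|y-T(N_0)|>\ep\quad\Longrightarrow\quad(y,N_0)\notin G .
\end{equation}
We may assume that $g_0(y,N_0)=0$, since otherwise $(y,N_0)\notin G_{K_0}$. Choose $q\in S$ with first component $y$.

Consider any chain $p_0,p_1,\dots,p_k=q$ of points $p_l=(x_l,N_l)\in S$. We claim that
\begin{equation}\label{chain}
\sum_{l=0}^{k-1}g_0(x_l,N_{l+1})\geq\kappa .
\end{equation}
Let $U_l$ be a small neighborhood of $p_l$. Let $\nu_0$ be the normalized restriction of $\gamma_E$ to $U_0$. For $l\geq1$ let $\nu_l$ be the normalized restriction of $\gamma_T$ to $U_l$. Denote the marginals of $\nu_l$ by $\mu_l$ and $\lambda_l$, and put $\lambda_{k+1}=\lambda_0$. For small $t>0$ we have $t\sum\nu_l\leq\gamma_T$, and so
\[
\gamma=\gamma_T-t\sum_{l=0}^k\nu_l+t\sum_{l=0}^k\mu_l\otimes\lambda_{l+1}\in\Gam .
\]
The measure $\lambda_0$ is concentrated on points $N\in E$ with $T(N)$ close to $T(N_0)$, and $\mu_k$ is concentrated near $y$. Hence $\mu_k\otimes\lambda_0$ is concentrated on $Z$, and $\gamma(Z)\geq t$. Since $g_0=0$ on $S$, (\ref{sharpmax}) and (\ref{gap}) give
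\[
\kappa t\leq\calC[\gamma_T]-\calC[\gamma]=t\sum_{l=0}^k\int g_0\,d(\mu_l\otimes\lambda_{l+1}).
\]
Divide by $t$ and shrink the neighborhoods. The term with $l=k$ tends to $g_0(y,N_0)=0$, and (\ref{chain}) follows.

For $p\in S$ let $d(p)$ be the infimum of the sum in (\ref{chain}) over all chains in $S$ from $p_0$ to $p$, and put $f(p)=\min\{d(p),\kappa\}$. Then $f(p_0)=0$ and $f(q)=\kappa$. For $p=(x,N)$ and $p'=(x',N')$ in $S$ we have $f(p')\leq f(p)+g_0(x,N')$, which implies
\begin{equation}\label{newbody}
e^{-f(p)}\rho_0(x)\la x,N'\ra\leq e^{-f(p')}h_0(N').
\end{equation}
Equality holds here if $p=p'$. Let $L$ be the closed convex hull of $e^{-\kappa}K_0$ and of the points $e^{-f(p)}\rho_0(x)x$, where $p=(x,N)\in S$. By (\ref{newbody}), every $p=(x,N)\in S$ satisfies
\[
h_L(N)=e^{-f(p)}h_0(N),\qquad\rho_L(x)=e^{-f(p)}\rho_0(x),\qquad p\in G_L .
\]
Thus $L$ is a weak solution, and $g_L(y,N_0)=g_0(y,N_0)+\kappa>0$. This proves (\ref{exclude}).

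Apply (\ref{exclude}) with $\ep=2^{-j}$, $j=1,2,\dots$. By the Borel--Cantelli lemma, $\lambda$-almost every $N$ lies in all but finitely many of the corresponding sets $E$. Hence, for $\lambda$-almost every $N$,
\begin{equation}\label{single}
\{x\in\spt\mu~|~(x,N)\in G\}=\{T(N)\}.
\end{equation}

\medskip
{\em Step 2.} The sets $G_K$ are closed. By Lindel\"of's theorem there are weak solutions $K_1,K_2,\dots$ with $G=\bigcap_{j\geq0}G_{K_j}$. Choose weights $a_j>0$ with $\sum_{j\geq0}a_j=1$ and $\sum_{j\geq1}a_j\max|\log h_{K_j}|\leq1$. Recall that $\max|\log\rho_{K_j}|=\max|\log h_{K_j}|$. The functions
\[
h=\prod_{j\geq0}h_{K_j}^{a_j},\qquad\rho=\prod_{j\geq0}\rho_{K_j}^{a_j}
\]
are therefore continuous and positive. They form a pair in $\calA$ whose gap $\sum a_jg_{K_j}$ vanishes exactly on $G$.

Let $K$ be the convex hull of the compact set $\{\rho(x)x~|~x\in\spt\mu\}$ and of the ball of radius $\frac12\min h$ centered at the origin. Then $h_K\leq h$. For $(x,N)\in S$ we have $h(N)=\rho(x)\xN$, so $h_K(N)=h(N)$ and $(x,N)\in G_K$. Thus $K$ is a weak solution. For $N\in\spt\lambda$ the supporting hyperplane with normal $N$ misses the ball. So the face of $K$ in this hyperplane is the convex hull of the points $\rho(x)x$ with $x\in\spt\mu$ and $(x,N)\in G$. By (\ref{single}), $\lambda(\Sigma_K)=0$, and $K$ solves (\ref{GIP}) by Proposition \ref{exact}.

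Finally, $R_K/r_K\leq2e^2R_{K_0}/r_{K_0}$, so (\ref{bound}) holds with a larger constant. The statements on uniqueness follow from the first paragraph of the proof.
\end{proof}

\begin{remark}\label{cube}
If $\mu$ and $\lambda$ have finite supports, the couplings with $\calC>-\infty$ form a polytope on which $\calC$ is linear. A unique maximum of a linear function on a polytope is sharp. So (\ref{GIP}) is solvable if and only if the maximum of $\calC$ is finite and is attained at a single coupling, which is induced by a map. This is the criterion of \cite{Se2}.

For general measures this criterion, even together with $(H_\delta)$, is not sufficient. Let $K=[-1,1]^{n+1}$ and $\lambda=\frac12(\sigma+[e_1])$. Let $T=T_K$ off $\Sigma_K$, let $T(e_1)$ be the direction of a vertex of the facet with normal $e_1$, and let $\mu$ be the image of $\lambda$ under $T$. Then $K$ is a weak solution. A maximizer of $\calC$ is supported in $G_K$, so it agrees with $\gamma_T$ off $\Sn\times\{e_1\}$. Having the same first marginal, it equals $\gamma_T$. On the other hand, for any weak solution $L$ we have $(T(N),N)\in G_K\cap G_L$ for $\sigma$-almost every $N$. So the Lipschitz functions $\log h_L$ and $\log h_K$ have the same gradient almost everywhere. Hence $L$ is a dilate of $K$, $\lambda(\Sigma_L)=\frac12$, and (\ref{GIP}) has no solution.
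\end{remark}

\section{Uniqueness on connected supports}\label{uniq}

\subsection{Dimensions one and two}

We use Bates' form of Sard's theorem \cite{Ba}: the critical values of a $C^{1,1}$ function on $\R^2$ form a Lebesgue null set. The same then holds on $\R$, by adding a dummy variable. For a related theorem on differences of convex functions see \cite{PZ}.

\begin{theorem}\label{low}
Let $n\leq2$ and let $K,L$ be weak solutions for the same $\mu$ and $\lambda$. Then the values of $h_K/h_L$ on $\spt\lambda$ and the values of $\rho_K/\rho_L$ on $\spt\mu$ form one and the same Lebesgue null set. In particular, $h_K/h_L$ is constant on every connected component of $\spt\lambda$, and $\rho_K/\rho_L$ is constant on every connected component of $\spt\mu$.
\end{theorem}

\begin{proof}
Let $S$ be the support of a maximizer of $\calC$. Then $S\subset G_K\cap G_L$, and $h_K(N)/h_L(N)=\rho_K(x)/\rho_L(x)$ for $(x,N)\in S$. So the two sets of values coincide. It suffices to show that $\log(h_K/h_L)$ maps the part of $\spt\lambda$ near any given point of $\Sn$ to a null set. We may take this point to be $e_{n+1}$.

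Extend $h_K$ and $h_L$ to $\Rn$ by homogeneity. Choose $b>0$ such that $\xN\geq b$ on $G_K\cup G_L$. On the ball $\Delta=\{y\in\R^n~|~|y|\leq b/4\}$ define
\[
U(y)=\log h_K(y,1)+b^{-2}|y|^2,\qquad V(y)=\log h_L(y,1)+b^{-2}|y|^2 .
\]
Let $y_0\in\Delta$, let $N_0$ be the direction of $(y_0,1)$, and let $(x,N_0)\in G_K$. Then
\[
\frac{h_K(y,1)}{h_K(y_0,1)}\geq\frac{\la x,(y,1)\ra}{\la x,(y_0,1)\ra}=1+\la w,y-y_0\ra ,
\]
where $w\in\R^n$ depends only on $x$ and $y_0$, and $|w|\leq1/b$. Since $\log(1+s)\geq s-s^2$ for $|s|\leq\frac12$, we obtain
\[
U(y)\geq U(y_0)+\la\xi,y-y_0\ra\quad(y\in\Delta),\qquad\xi=w+2b^{-2}y_0 .
\]
Thus $U$ is convex, and in the same way so is $V$. If $N_0\in\spt\lambda$, we can take $(x,N_0)\in S$. Then $\xi$ is a subgradient at $y_0$ of both $U$ and $V$.

Now consider the Moreau envelope
\[
U^\sharp(z)=\min_{y\in\Delta}\big\{U(y)+\tfrac12|z-y|^2\big\},\qquad z\in\R^n,
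\]
and define $V^\sharp$ similarly. These functions are of class $C^{1,1}$, and the gradient at $z$ is $z$ minus the minimizing point \cite{Mo}. For $z=y_0+\xi$ both minima are attained at $y_0$. Hence $z$ is a critical point of $U^\sharp-V^\sharp$, with critical value
\[
U(y_0)-V(y_0)=\log\big(h_K(N_0)/h_L(N_0)\big).
\]
By Bates' theorem these values form a null set. A connected null subset of $\R$ is a point.
\end{proof}

\subsection{Higher dimensions}

For $n\geq3$ there is a $C^2$ function on $\R^n$ which is not constant on some arc of its critical points (Whitney \cite{Wh}; see also \cite{Ha}). To obtain the support of an absolutely continuous measure we have to thicken this arc.

\begin{lemma}\label{thick}
Let $n\geq3$. There are a connected set $D\subset\Sn$, equal to the closure of its interior, and a nonconstant function $f:D\to\R$ such that
\begin{equation}\label{quad}
|f(x)-f(x')|\leq\tfrac14|x-x'|^2\qquad(x,x'\in D).
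\end{equation}
The complement of $D$ can be placed in an arbitrarily small cap.
\end{lemma}

\begin{proof}
We work first in $\R^n$. Let $f$ be Whitney's function, restricted to its arc $A$. We may assume that $A$ lies in the unit ball. By Taylor's formula,
\begin{equation}\label{quadM}
|f(x)-f(y)|\leq M|x-y|^2
\end{equation}
on $A$, for some $M$. Let $a$ be a point of $A$ of largest norm, and put
\[
D_0=A\cup\{ta~|~t\geq1\}\cup\{|x|\geq2\},
\]
with $f=f(a)$ on the added part. For $x$ in that part and $y\in A$ we have $|a-y|\leq2|x-y|$. So (\ref{quadM}) holds on the closed connected set $D_0$ with the constant $M_0=4M$.

Take a sequence $w_j\in D_0$, $j\geq1$, every tail of which is dense in $D_0$. Suppose that $f$ is defined on a closed connected set $D_{j-1}\supset D_0$ and satisfies (\ref{quadM}) there with a constant $M_{j-1}$. If $w_j$ is interior to $D_{j-1}$, put $D_j=D_{j-1}$ and $M_j=M_{j-1}$. Otherwise choose $z\notin D_{j-1}$ with $|z-w_j|<1/j$, and let $p$ be a point of $D_{j-1}$ nearest to $z$. Put $d=|z-p|$, $e=(z-p)/d$, $\eta=2^{-j}$ and
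\[
W=\{p+te+v~|~0\leq t\leq\eta d,~v\in\R^n,~|v|\leq\eta t\}.
\]
This is a compact convex set with interior points, and it contains $p$.

For $y\in D_{j-1}$ the inequality $|y-z|\geq d$ means that $2d\la y-p,e\ra\leq|y-p|^2$. Hence, for $0\leq t\leq\eta d$,
\[
|p+te-y|^2\geq t^2+(1-\eta)|y-p|^2 .
\]
For $x=p+te+v\in W$ it follows that
\[
|x-y|\geq(1-\eta)|p+te-y|\geq(1-\eta)^{3/2}|y-p| .
\]
In particular $W\cap D_{j-1}=\{p\}$. Put $D_j=D_{j-1}\cup W$ and $f=f(p)$ on $W$. Then (\ref{quadM}) holds on $D_j$ with $M_j=(1-2^{-j})^{-3}M_{j-1}$.

The constants $M_j$ are bounded. So $f$ extends, with (\ref{quadM}), to the closure $D'$ of $\bigcup D_j$, which is connected. Each $w_j$ lies within distance $2/j$ of the interior of $D'$, and each set $W$ is the closure of its interior. Hence $D'$ is the closure of its interior.

Map $\R^n$ to $\Sn$ by a dilation followed by the inverse stereographic projection, so that the ball $\{|x|\leq2\}$ goes into a small cap. Let $D$ be the image of $D'$ together with the pole, where we put $f=f(a)$. The map is bi-Lipschitz on bounded sets, and $f$ is bounded, and constant on $\{|x|\geq2\}$. So (\ref{quadM}) holds on $D$ with some constant. Multiplying $f$ by a small number gives (\ref{quad}).
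\end{proof}

\begin{theorem}\label{high}
Let $n\geq3$. There is a probability measure $\lambda$ on $\Sn$ with a $C^\infty$ density and connected support, not concentrated on a closed hemisphere, with the following property. For $\mu=\lambda$, equation (\ref{GIP}) has two solutions $K$ and $L$ such that $h_L/h_K$ is not constant on $\spt\lambda$.
\end{theorem}

\begin{proof}
Take $D$ and $f$ from Lemma \ref{thick}. Let $\lambda$ have a $C^\infty$ density which is positive exactly on the interior of $D$. Then $\spt\lambda=D$. The unit ball $K$ is a solution.

Let $L$ be the convex hull of $\{e^{f(x)}x~|~x\in D\}$ and of a ball of radius less than $\min e^f$ centered at the origin. For distinct $x,N\in D$ we have $\xN=1-\frac12|x-N|^2\leq e^{-|x-N|^2/2}$. So by (\ref{quad})
\[
e^{f(x)}\xN\leq e^{f(N)-|x-N|^2/4}<e^{f(N)} .
\]
Thus, for $N\in D$, the face of $L$ with normal $N$ is the single point $e^{f(N)}N$. Therefore $\alpha_L(\omega)\cap D=\omega\cap D$ for all $\omega$, and $L$ is a solution. On $D$ the ratio $h_L/h_K=e^f$ is not constant.
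\end{proof}

\begin{remark}
Ford \cite{Fo} asks whether Kantorovich potentials are unique up to a constant when one of the supports is connected. For the cost $|x-y|^2$ and compactly supported measures on $\R^n$ the answer has the same threshold. For $n\leq2$, two convex potentials have a common subgradient at each point of the support, and the last paragraph of the proof of Theorem \ref{low} gives uniqueness. For $n\geq3$, transport to itself a measure whose support is Whitney's arc. By (\ref{quadM}), the pairs $(0,0)$ and $(f/M,-f/M)$ are both optimal potentials on the arc.
\end{remark}

\end{document}
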